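\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\covol}{covol}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Sharp spectral dependence in the central limit theorem\\ for centered balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a sum of independent centered random vectors $X_i$ in a Euclidean or
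Hilbert space, with covariance eigenvalues $s_1\ge s_2\ge\cdots$. Put
\[
 \varepsilon^2=\sum_i\E\|X_i\|^4,\qquad
 \Lambda_j^2=\sum_{k\ge j}s_k^2,\qquad M_j=1+\Lambda_j/\varepsilon .
\]
With no further assumption, we prove that the error of Gaussian approximation
over centered balls is at most
\[
 C\,(M_1M_2M_3M_4)^{-1/2}\log^{\kappa}(eM_3/M_5),
\]
where $C$ and $\kappa$ are absolute. The product is also a lower bound for the
worst-case error, over the whole range of the parameters. The logarithmic factor
is bounded when $M_3\asymp M_5$, and it cannot be omitted in general. In
particular, for identically distributed summands, the best constant in the bound
of order $1/n$ is $(\Lambda_1\Lambda_2\Lambda_3\Lambda_4)^{-1/2}$, up to a power
of $\log(e\Lambda_3/\Lambda_5)$. The result extends the effective-rank theorem
of Naumov, Samsonov, Spokoiny and Ulyanov to all spectra. The proof uses a
continuous replacement scheme, random frames on five different scales, and
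averages of lattice heights under a flow with unequal expansion rates.
\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_n$ be independent centered random vectors in $\R^p$ or in a
separable real Hilbert space. Write $S_n=\sum_iX_i$ and $\Sigma=\Cov(S_n)$, and
let $G\sim N(0,\Sigma)$. We study
\[
 \Delta_n=\sup_{z\ge0}\bigl|\Prob(\|S_n\|^2\le z)-\Prob(\|G\|^2\le z)\bigr|.
\]
Our aim is to find how large $\Delta_n$ can be in terms of the spectrum of
$\Sigma$ and of $L=\sum_i\E\|X_i\|^4$.

For normalized i.i.d.\ sums in $\R^p$, Esseen~\cite{Es} proved the rate
$n^{-p/(p+1)}$. The rate $n^{-1}$ was reached by Bentkus and G\"otze~\cite{BG}
for $p\ge9$, and by G\"otze and Zaitsev~\cite{GZ} for $p\ge5$. If the $X_i$ are
copies of $Y/\sqrt n$, the explicit bound of~\cite{GZ} is
\begin{equation}\label{eq:GZ}
 \Delta_n\le \frac{c_p}{n}\,\frac{(\tr\Sigma)^{p/2}}{(\det\Sigma)^{1/2}}\,
 \E\|\Sigma^{-1/2}Y\|^4 .
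\end{equation}

The dependence of such bounds on the eigenvalues is a classical problem. For
shifted balls and the rate $n^{-1/2}$, the sharp constant involves six
eigenvalues~\cite{ZSU}. At the rate $n^{-1}$, the explicit Hilbert space bounds
of Nagaev and Chebotarev~\cite{NC}, G\"otze and Ulyanov~\cite{GU}, and
Bogatyrev et al.~\cite{BGU} involve twelve or thirteen. A small number of
significant eigenvalues can slow down convergence. For degenerate
$U$-statistics under third moments, this was quantified by Huang and
Orbanz~\cite{HO} and by Liu et al.~\cite{LLSSX}.

In growing dimension, Fang and Koike~\cite{FK} obtained the bound
$n^{-1/8}+(p/n)^{1/6}$ for isotropic sums with bounded coordinate fourth
moments. Zhilova~\cite{Zh} found sharp bounds of order $n^{-1/2}$ over the
larger class of all ellipsoids. The work closest to ours is that of Naumov,
Samsonov, Spokoiny and Ulyanov~\cite{NSSU}. Put
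\[
 r=\tr\Sigma/\|\Sigma\|,\qquad v=\tr(\Sigma^2)/\|\Sigma\|^2 .
\]
They proved $\Delta_n\le Cr/n$ under four hypotheses: balanced covariances,
$L_4$--$L_2$ equivalence of marginals, $r\le C_\Sigma v$, and $v\ge6$. They
asked whether $v\ge5$ is enough.

\paragraph*{Contributions}
We remove all four hypotheses and determine the dependence on the spectrum up to
a logarithmic factor. One formula covers large effective rank, eigenvalues of
very different sizes, and nearly degenerate covariances. It describes the
transition between the rates $n^{-1/4}$, $n^{-1/2}$, $n^{-3/4}$ and $n^{-1}$,
and it comes with a lower bound throughout. Five directions are needed for the
rate $n^{-1}$, but the constant is governed by four of them: the fifth enters
only through a logarithm.

\section{Main result}

Let $s_1\ge s_2\ge\cdots$ be the eigenvalues of $\Sigma$, followed by zeros if
the dimension is finite. As in~\cite{GNSU}, put
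$\Lambda_j=(\sum_{k\ge j}s_k^2)^{1/2}$. The letters $c,C$ and the symbols
$\lesssim$, $\asymp$ refer to absolute constants.

\begin{theorem}\label{thm:main}
Let $X_1,\dots,X_n$ be independent centered random elements of a separable real
Hilbert space. Let $\varepsilon>0$ satisfy $\sum_i\E\|X_i\|^4\le\varepsilon^2$,
and put $M_j=1+\Lambda_j/\varepsilon$. Then
\begin{equation}\label{eq:main}
 \Delta_n\le\frac{C}{\sqrt{M_1M_2M_3M_4}}\,
 \log^\kappa\Bigl(\frac{eM_3}{M_5}\Bigr),
\end{equation}
where $C$ and $\kappa$ are absolute constants.
\end{theorem}

The proof gives $\kappa=226$, which we have not tried to reduce. If $\Sigma$ has
rank at least five, then \eqref{eq:main} implies
\begin{equation}\label{eq:lyap}
 \Delta_n\lesssim\frac{L}{\sqrt{\Lambda_1\Lambda_2\Lambda_3\Lambda_4}}
 \log^\kappa\Bigl(\frac{e\Lambda_3}{\Lambda_5}\Bigr)
 \lesssim\frac{L}{\sqrt{\Lambda_1\Lambda_2\Lambda_4\Lambda_5}} .
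\end{equation}
The weaker of these two bounds already implies \eqref{eq:GZ} for balls, with an
absolute constant.

For comparison with~\cite{NSSU}, write $\Sigma_i=\Cov(X_i)$ and recall their
assumptions on the summands:
\begin{enumerate}
\item[(A1)] $n\|\Sigma_i\|\le C_1\|\Sigma\|$ and
 $n\tr\Sigma_i\le C_1\tr\Sigma$ for all $i$;
\item[(A2)] $\E\ip u{X_i}^4\le K_4\ip u{\Sigma_iu}^2$ for all $u$ and $i$.
\end{enumerate}

\begin{corollary}\label{cor:rv}
Assume \textup{(A1)}, \textup{(A2)} and $\Sigma\ne0$, and put
$\varrho=C_1K_4r^2/(nv)$.
\begin{enumerate}
\item[(a)] If $v>4$, then
 $\Delta_n\le C\varrho\log^\kappa\bigl(ev/(v-4)\bigr)$.
\item[(b)] If $k\in\{1,2,3,4\}$, $0<\delta\le1$ and $v\ge k-1+\delta$, then
 $\Delta_n\le C_\delta\,\varrho^{k/4}\log^\kappa(en)$. The logarithm may be
 omitted for $k\le2$.
\end{enumerate}
\end{corollary}

\begin{proof}
Normalize $\|\Sigma\|=1$. By (A2) and Minkowski's inequality,
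$\E\|X_i\|^4\le K_4(\tr\Sigma_i)^2$. We may therefore take
$\varepsilon^2=C_1K_4r^2/n$. Now use $v-j+1\le\Lambda_j^2\le v$ and
$M_3\le1+\sqrt n$. For $k\le2$, use also
$\log^\kappa(eM_3)\lesssim M_3^{1/2}$.
\end{proof}

If $r\le C_\Sigma v$, part (a) gives the order $r/n$ of
\cite[Theorem~2.1]{NSSU} uniformly for $v\ge4+\delta$. This answers their
question.

\section{Discussion}\label{sec:disc}

The first proposition shows that the product in \eqref{eq:main} cannot be
lowered for any values of the parameters.

\begin{proposition}\label{prop:low1}
Let $\Sigma_0\ne0$ be a covariance matrix, $\tau\ge\tr\Sigma_0$, $n\ge1$ and
$\varepsilon=5\tau/\sqrt n$. For every sufficiently large $m$, there are
i.i.d.\ centered vectors $X_1,\dots,X_n$ that satisfy \textup{(A1)} and
\textup{(A2)} with $C_1=1$ and $K_4=6$, and for which
\[
 \Sigma=\Sigma_0\oplus\frac\tau mI_m,\qquad L\le\varepsilon^2,\qquad
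 \Delta_n\ge c\,(M_1M_2M_3M_4)^{-1/2}.
\]
\end{proposition}

The added block changes each $\Lambda_j$ by at most $\tau/\sqrt m$, and every
$\varepsilon>0$ arises from some $n$ and $\tau$. Hence \eqref{eq:main} gives the
exact worst-case order whenever $M_3\asymp M_5$, however large $s_1$ and $s_2$
may be. The choice $\Sigma_0=I_k$, $\tau=k$ shows that the exponents in
Corollary~\ref{cor:rv}(b) are optimal. For $k\le2$ the added coordinates are
essential, since Esseen's rate in fixed dimension $k$ is faster.

At the rate $n^{-1}$, the lower bound needs no added coordinates.

\begin{proposition}\label{prop:low2}
Let $\Sigma$ be a trace class covariance operator of rank at least five. There
is a centered $Y$ with covariance $\Sigma$ and finite fourth moment such that,
for independent copies $X_i$ of $Y/\sqrt n$,
\[
 \liminf_{n\to\infty}n\Delta_n\ge
 c\,\E\|Y\|^4(\Lambda_1\Lambda_2\Lambda_3\Lambda_4)^{-1/2}.
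\]
\end{proposition}

Let $\mathfrak c(\Sigma)$ be the best constant in the i.i.d.\ inequality
$\Delta_n\le\mathfrak c(\Sigma)\E\|Y\|^4/n$. By \eqref{eq:lyap} and
Proposition~\ref{prop:low2},
\[
 c\le\mathfrak c(\Sigma)\sqrt{\Lambda_1\Lambda_2\Lambda_3\Lambda_4}
 \le C\log^\kappa(e\Lambda_3/\Lambda_5).
\]
For example, if $\Sigma=\diag(s,1,\dots,1)$ in $\R^p$ with $p\ge5$ and
$s\ge\sqrt p$, then $\mathfrak c(\Sigma)\asymp s^{-1/2}p^{-3/4}$.

Without the logarithmic factor, \eqref{eq:main} is false. For vectors with four
independent Rademacher coordinates, $M_1,\dots,M_4\asymp\sqrt n$, whereas
$\limsup n\Delta_n=\infty$ by \cite[Proposition~3.2]{NSSU}. The same example
shows that the threshold $v>4$ in Corollary~\ref{cor:rv}(a) is exact. We do not
determine the true size of the correction. Nor do we know whether $M_3/M_5$ can
be replaced by $M_4/M_5$.

\section{Proof of Theorem~\ref{thm:main}}

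Project onto the first $p$ eigenvectors of $\Sigma$. This decreases $L$. As
$p\to\infty$, the $\Lambda_j$ and the probabilities of closed centered balls
converge to their original values. So we may work in $\R^p$. Put
\[
 f(t)=\E e^{\ii t\|S_n\|^2/2},\qquad
 g(t)=\prod_j(1-\ii ts_j)^{-1/2},\qquad
 \cP(\Sigma)=\prod_{j=1}^5(1+\Lambda_j)^{-1/2},
\]
and write $\pi_a=\Lambda_1\cdots\Lambda_a$, with $\pi_0=1$.

\begin{lemma}\label{lem:el}
\begin{enumerate}
\item[(a)] If $\|\Sigma'-\Sigma\|_\HS\lesssim1$ and $b\asymp1$, then
 $\cP(b\Sigma')\asymp\cP(\Sigma)$.
\item[(b)] We have $\pi_a^2/a!\le\|\wedge^a\Sigma\|_\HS^2\le\pi_a^2$ and
 $|g(t)|\lesssim\cP(t\Sigma)$ for $t>0$.
\item[(c)] If $L\le1$, the summands can be split into $m$ classes whose
 covariance sums $\Gamma_\ell$ satisfy $\|m\Gamma_\ell-\Sigma\|_\HS\le m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The number $\Lambda_j$ is the Hilbert--Schmidt distance from $\Sigma$ to
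the matrices of rank less than $j$. Hence it is $1$-Lipschitz.

(b) We have
$\|\wedge^a\Sigma\|_\HS^2=\sum_{j_1<\dots<j_a}s_{j_1}^2\cdots s_{j_a}^2$. The
upper bound follows from $j_b\ge b$. For the lower bound, sum over ordered
tuples of distinct indices. Once $b-1$ indices are chosen, the sum over the next
one is at least $\Lambda_b^2$. Consequently
$|g(t)|^{-4}=\prod_j(1+t^2s_j^2)\gtrsim\max_{0\le a\le5}t^{2a}\pi_a^2
\gtrsim\cP(t\Sigma)^{-4}$.

(c) As in~\cite{NSSU}, assign the indices to the classes independently and
uniformly. Then
$\E\sum_\ell\|m\Gamma_\ell-\Sigma\|_\HS^2=m(m-1)\sum_i\|\Sigma_i\|_\HS^2\le m^2$.
\end{proof}

The theorem rests on two estimates. The first is proved in
Appendices~\ref{app:B} and~\ref{app:C}. The second is deduced from it in
Appendix~\ref{app:A}.

\begin{proposition}\label{prop:high}
Let $L\le1$ and $M_5=1+\Lambda_5$. Then
\begin{equation}\label{eq:weyl}
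 \sup_z\bigl|\E e^{\ii\|S_n+z\|^2/2}\bigr|\lesssim\cP(\Sigma),
\end{equation}
and for every $T\ge1$,
\begin{equation}\label{eq:block}
 \int_T^{2T}|f(t)|\frac{dt}t\lesssim
 \cP(\Sigma)\min(T,M_5)^{1/2}\log^{225}(e+T/M_5).
\end{equation}
\end{proposition}

\begin{proposition}\label{prop:comp}
There is an absolute $c_0\in(0,1]$ such that
$|f(t)-g(t)|\lesssim t^2L\,\cP(t\Sigma)$ whenever $t>0$ and $t^2L\le c_0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Replacing $\varepsilon$ by $\varepsilon/\sqrt{c_0}$ changes each $M_j$ by a
bounded factor. After rescaling, we may thus assume $\varepsilon=1$ and
$L\le c_0$. Put
\[
 \Pi=(M_1M_2M_3M_4)^{-1/2}=\cP(\Sigma)M_5^{1/2},\qquad U=(M_3M_4)^{1/2}.
\]
The smoothing inequality \cite[Theorem~5.1]{Pe} gives
\[
 \Delta_n\lesssim\int_0^U|f(t)-g(t)|\frac{dt}t
 +\sup_x\Prob\bigl(x\le\|G\|^2/2\le x+1/U\bigr).
\]
If $\Lambda_2\ge1$, the last term is $\lesssim\Pi$, because the density of
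$\|G\|^2$ is at most $C(\Lambda_1\Lambda_2)^{-1/2}$ by
\cite[Theorem~2.6]{GNSU}. If $\Lambda_2<1$, Esseen's concentration inequality
bounds this term by $C\int_0^1|g(t)|\,dt\lesssim M_1^{-1/2}\asymp\Pi$.

For $t\le1$ we have $1+t\Lambda_j\asymp1+tM_j$. By
Proposition~\ref{prop:comp},
\[
 \int_0^1|f-g|\frac{dt}t\lesssim
 \int_0^{1/M_4}\frac{dt}{\sqrt{tM_1M_2M_3}}
 +\Pi\int_{1/M_4}^1\frac{dt}{t\sqrt{1+tM_5}}
 \lesssim\Pi\log\frac{eM_4}{M_5}.
\]
By Lemma~\ref{lem:el}(b),
$\int_1^U|g|\,dt/t\lesssim\cP(\Sigma)\log M_3\lesssim\Pi\log(eM_3/M_5)$.

Finally, sum \eqref{eq:block} over $T=1,2,4,\dots$ with $T<U$. The terms with
$T\le M_5$ contribute $O(\Pi)$. There are $O(\log(eM_3/M_5))$ other terms, and
each is $O(\Pi\log^{225}(eM_3/M_5))$.
\end{proof}

\section{Proofs of the propositions from Section~\ref{sec:disc}}

Both examples are Gaussian scale mixtures, as in \cite{FK,NSSU}, but here only
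some of the coordinates are mixed.

Fix a smooth probability density $w$ supported in $[0.9,1]$. For $t_0>0$ and
real $x_0$, integration by parts gives
\begin{equation}\label{eq:test}
 \Bigl|\int(f-g)(t_0u)\,e^{-\ii t_0ux_0}w(u)\,du\Bigr|
 \le\|\widehat w\,'\|_{L^1}\,\Delta_n .
\end{equation}
Let $g_0(t)=\prod_j(1-\ii ts_j)^{-1/2}$ correspond to a given spectrum. Take
$x_0=\frac12\sum_{j\ge4}s_j$ and $t_0=1/(\Lambda_4+\varepsilon)$, where
$\varepsilon\ge0$. For $t\in[0.9t_0,t_0]$, the argument $\phi(t)$ of
$g_0(t)e^{-\ii tx_0}$ satisfies
\begin{equation}\label{eq:arg}
 |t\phi'(t)|\le\frac34+\frac12\sum_{j\ge4}(ts_j)^3\le2 .
\end{equation}
On the same interval,
\begin{equation}\label{eq:mod}
 t^2|g_0(t)|\ge e^{-1/4}t^2\prod_{j\le3}(1+t_0\Lambda_j)^{-1/2}
 \gtrsim\prod_{j\le4}(\Lambda_j+\varepsilon)^{-1/2}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:low1}]
Take independent $G_i\sim N(0,\Sigma_0)$, $Z_i\sim N(0,I_m)$, and $\xi_i$
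uniform on $\{0,2\}$. Put $X_i=n^{-1/2}(G_i,\sqrt{\tau\xi_i/m}\,Z_i)$.
Conditioning on $\xi_i$ gives (A2) with $K_4=6$. Hence
$L\le24\tau^2/n\le\varepsilon^2$.

Let $g_0$ correspond to $\Sigma_0$. As $m\to\infty$,
\[
 f(t)-g(t)\longrightarrow
 -g_0(t)\,e^{\ii t\tau/2}\bigl\{1-\cos^n(t\tau/(2n))\bigr\}.
\]
For $0<t\le1/\varepsilon$, the term in braces is positive and of order
$t^2\varepsilon^2$. Apply \eqref{eq:test} with $x_0+\tau/2$ in place of $x_0$.
By \eqref{eq:arg}, the argument of the limiting integrand varies by less than
$1/3$. So \eqref{eq:mod} gives the claimed bound with the $\Lambda_j$ of
$\Sigma_0$. These do not exceed the $\Lambda_j$ of $\Sigma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:low2}]
Let $\xi\ge0$ be bounded, with mean one and variance $V=(\tr\Sigma/s_4)^2$.
Obtain $Y$ from an independent $N(0,\Sigma)$ vector by multiplying its fourth
eigencoordinate by $\sqrt\xi$. Then $\E\|Y\|^4\lesssim Vs_4^2$.

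If $\bar\xi$ is the mean of $n$ independent copies of $\xi$, then
$f(t)=g(t)(1-\ii ts_4)^{1/2}\,\E(1-\ii ts_4\bar\xi)^{-1/2}$. By Taylor's
formula, uniformly on compact sets,
\[
 n\{f(t)-g(t)\}\longrightarrow-\tfrac38Vs_4^2\,t^2(1-\ii ts_4)^{-2}g(t).
\]
Take $g_0=g$ and $\varepsilon=0$. On $[0.9t_0,t_0]$, the factor
$(1-\ii ts_4)^{-2}$ has modulus at least $1/2$ and adds at most one to the bound
\eqref{eq:arg}. The claim now follows from \eqref{eq:test} and \eqref{eq:mod}.
\end{proof}

\appendix

\section{Comparison of characteristic functions}\label{app:A}

We prove Proposition~\ref{prop:comp}. Three devices are taken from
\cite[Appendix~A]{NSSU}: a half-Gaussian proxy matching three moments (see also
\cite{GU}), conditioning on an unused block, and retaining a scalar product in
the sixth derivative. The sharp factor $t^2$ comes from the norms \eqref{eq:unorm}.

By scaling, let $t=1$. Write $\Phi(x)=e^{\ii\|x\|^2/2}$, $\cP=\cP(\Sigma)$ and
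$L_i=\E\|X_i\|^4$. Discard the summands with $L_i=0$.

\medskip\noindent\textit{Step 1. Truncation preserving the mean.}
Let $X_i^\circ=X_i\mathbf 1_{\{\|X_i\|\le1\}}$, so that
$\|\E X_i^\circ\|\le L_i$. Let $X_i^*$ equal $X_i^\circ$ with probability
$1-L_i$, and the constant $-(1-L_i)\E X_i^\circ/L_i$ otherwise. Then
$\E X_i^*=0$, $\|X_i^*\|\le1$, and
\[
 \E\|X_i^*\|^4\le2L_i,\qquad \Prob(X_i^*\ne X_i)\le2L_i,\qquad
 \|\Cov X_i^*-\Sigma_i\|_1\le3L_i ,
\]
where $\|\cdot\|_1$ is the trace norm.

Replace the summands one at a time, and apply \eqref{eq:weyl} and
Lemma~\ref{lem:el}(a) to the sum of the others. This changes $f(1)$ by
$O(L\cP)$. Along the segment joining the two total covariances, the function
$\det(I-\ii\Sigma)^{-1/2}$ is $O(\cP)$ and has logarithmic derivative $O(L)$. So
$g(1)$ also changes by $O(L\cP)$. We may now assume $\|X_i\|\le1$ and
$L\le2c_0$.

\medskip\noindent\textit{Step 2. Creating a Gaussian component.}
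Let $\nu_i$ be $1/8$ times the law of $2X_i$, and put $\nu=\sum_i\nu_i$. Then
\[
 \int x\,d\nu=0,\qquad\int xx^\top d\nu=\Sigma/2,\qquad\int\|x\|^4d\nu=2L .
\]
Write $\mathrm{CP}(\nu)$ for a compound Poisson vector with L\'evy measure
$\nu$. For $u\in[0,1]$, let the $\beta_i$ be Bernoulli with mean $1-u$, and put
\[
 S(u)=\sum_i\beta_iX_i+N(0,u\Sigma/2)+\mathrm{CP}(u\nu),\qquad
 F_i(y)=\E\Phi(S(u)-\beta_iX_i+y),
\]
with all ingredients independent. In the eigenbasis of $\Sigma$, define
\begin{equation}\label{eq:unorm}
 \|x\|_u^2=\sum_j\bigl\{1+\min\bigl(s_j,1/(us_j)\bigr)\bigr\}x_j^2 .
\end{equation}
For $s>0$ we have $\int_0^\infty\min(s,1/(us))^2du=2$. Minkowski's inequality
therefore gives
\begin{equation}\label{eq:uint}
 \int_0^1\|x\|_u^4\,du\lesssim\|x\|^4 .
\end{equation}
We claim that, for $u>0$ and $\|y\|\le3$,
\begin{equation}\label{eq:der}
 |D^4F_i(y)[z_1,z_2,z_3,z_4]|\lesssim\cP\prod_{a=1}^4\|z_a\|_u .
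\end{equation}

To see this, write $S(u)-\beta_iX_i=G_u+\sum_jV_j$. Here
$G_u\sim N(0,u\Sigma/4)$ and
$V_j=\beta_jX_j\mathbf 1_{\{j\ne i\}}+N(0,u\Sigma_j/4)+\mathrm{CP}(u\nu_j)$ are
independent. If $c_0$ is small, then $\sum_j\E\|V_j\|^4\le CL\le1$. The
covariance of $\sum_jV_j$ is $(1-u/4)\Sigma-(1-u)\Sigma_i$. By
Lemma~\ref{lem:el} and \eqref{eq:weyl}, this sum splits into five independent
blocks $W_\ell$ with
\[
 \sup_z|\E\Phi(W_\ell+z)|\lesssim\cP,\qquad
 \E\ip z{W_\ell}^4\le3\ip z{\Sigma z}^2+\|z\|^4 .
\]

Let $H'$ be spanned by the eigenvectors with $s_j>u^{-1/2}$. By multilinearity,
we may suppose that each $z_a$ lies in $H'$ or is orthogonal to $H'$. Move the
derivatives along $H'$ onto the density of the $H'$-component of $G_u$. This
produces a Hermite polynomial in that component, whose $L^1$ norm is
$\lesssim\prod_{z_a\in H'}\|(u\Sigma)^{-1/2}z_a\|$.

The remaining derivatives produce $\Phi$ times a sum of products of factors
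$\ip{z_a}{z_b}$ and $\ip{z_a}{G_u+\sum_\ell W_\ell+y}$. These factors are
independent of the Hermite polynomial. Expand them over the blocks. Each
monomial omits at least one $W_\ell$, and integration over that block gives the
factor $C\cP$. Each random linear factor has $L^4$ norm
$\lesssim\|\Sigma^{1/2}z_a\|+\|z_a\|$. H\"older's inequality now proves
\eqref{eq:der}.

Let $X_i'$ be an independent copy of $X_i$, and put
\[
 \mathcal A_iF(y)=\E\bigl[\tfrac14D^2F(y)[X_i',X_i']
 +\tfrac18\{F(y+2X_i')-F(y)\}\bigr].
\]
Then
\[
 \frac d{du}\E\Phi(S(u))=\sum_i
 \E\bigl[\mathcal A_iF_i(\beta_iX_i)-F_i(X_i)+F_i(0)\bigr].
\]
If $F$ is a polynomial of degree at most three, then $\mathcal A_iF$ is affine,
with value $\E F(X_i)-F(0)$ at zero. We may therefore replace $F_i$ in the last
display by its Taylor remainder of order four. By \eqref{eq:der}, the $i$th term
is then $O(\cP\,\E\|X_i\|_u^4)$. Integration and \eqref{eq:uint} give
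\begin{equation}\label{eq:st2}
 |f(1)-\E\Phi(S(1))|\lesssim L\cP .
\end{equation}

\medskip\noindent\textit{Step 3. Removing the odd cumulants.}
Put $R=(I-\ii\Sigma/2)^{-1}$, and extend the scalar product bilinearly. Then
\[
 h(w):=\E\Phi(N(0,\Sigma/2)+w)=(\det R)^{1/2}e^{\ii\ip w{Rw}/2}.
\]
We have $\|R\|\le1$, $\|\Sigma^{1/2}R\|\le1$ and
$|h|\le D_0:=\prod_j(1+s_j^2/4)^{-1/4}$. Put $\chi=\sum_js_j^2/(1+s_j^2/4)$.
Since $D_0\le e^{-\chi/32}\prod_j(1+s_j^2/8)^{-1/4}$, Lemma~\ref{lem:el} gives
\begin{equation}\label{eq:chi}
 (1+\chi)D_0\lesssim\cP .
\end{equation}

Let $\check\nu$ be the reflection of $\nu$. Consider any centered infinitely
divisible $W$ with covariance $\Sigma/2$ and L\'evy measure at most
$\nu+\check\nu$. Put
\[
 a(x)=\|x\|+|\ip x{RW}|,\qquad \ell(x)=\|x\|^2+|\ip x{RW}| .
\]
For $2\le m\le12$, the $m$th cumulants of the real and imaginary parts of
$\ip x{RW}$ are $O(\|x\|^m)$. Also $\E\|\Sigma^{1/2}RW\|^4\le3\chi^2+4L$. Hence
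\begin{equation}\label{eq:mom}
 \|a(x)\|_{L^{12}}\lesssim\|x\|,\qquad
 \Bigl\|\int\ell^2d\nu\Bigr\|_{L^2}\lesssim1+\chi .
\end{equation}

For $|\vartheta|\le1$, put
$\nu_\vartheta=\{(1+\vartheta)\nu+(1-\vartheta)\check\nu\}/2$,
$W=\mathrm{CP}(\nu_\vartheta)$ and $\Psi(\vartheta)=\E h(W)$. Then $\Psi$ is
even and $\Psi(1)=\E\Phi(S(1))$. Moreover,
$\Psi''(\vartheta)=\E\,\mathcal B^2h(W)$, where
\[
 \mathcal Bh(w)=\frac12\int\{h(w+x)-h(w-x)\}\,d\nu(x)
 =\frac14\int\!\!\int_{-1}^1(1-|u|)^2D^3h(w+ux)[x,x,x]\,du\,d\nu(x).
\]

We thus need to bound $D^6h(W+ux+u'y)[x,x,x,y,y,y]$ for $|u|,|u'|\le1$ and
$\|x\|,\|y\|\le2$. This derivative is $h$ times a sum over partitions of the six
directions into pairs and singletons. Put $b=|\ip x{Ry}|$. A pair $\{x,y\}$
contributes $b\le a(x)a(y)$, and a pair $\{x,x\}$ contributes at most $a(x)^2$.
A singleton $x$ contributes at most $\ell(x)+b\lesssim a(x)$. The same holds for
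$y$.

As three is odd, each partition has either a pair $\{x,y\}$ or singletons of
both kinds. With $q=a^2(1+a)$, the derivative is therefore
\[
 \lesssim D_0\bigl\{b+(\ell(x)+b)(\ell(y)+b)\bigr\}a(x)^2a(y)^2
 \lesssim D_0\{\ell(x)\ell(y)+b\}\,q(x)q(y).
\]
Now $\iint b^2d\nu\,d\nu=\chi/4$. Apply the Cauchy--Schwarz inequality for
fixed $W$, and then \eqref{eq:mom} and \eqref{eq:chi}. This gives
\[
 |\Psi''(\vartheta)|\lesssim
 D_0\,\E\Bigl[\Bigl(\int\ell^2d\nu+\sqrt\chi\Bigr)\int q^2d\nu\Bigr]
 \lesssim D_0(1+\chi)L\lesssim L\cP .
\]
Since $\Psi'(0)=0$, we obtain $|\Psi(1)-\Psi(0)|\lesssim L\cP$.

\medskip\noindent\textit{Step 4. The symmetric part.}
Let $\bar\nu=(\nu+\check\nu)/2$, and now take
$W=\mathrm{CP}((1-u)\bar\nu)+N(0,u\Sigma/2)$. Then $\E h(W)$ equals $\Psi(0)$ at
$u=0$ and $g(1)$ at $u=1$. Its derivative in $u$ is
\[
 -\E\int\bigl\{h(W+x)-h(W)-\tfrac12D^2h(W)[x,x]\bigr\}\,d\bar\nu(x).
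\]
The odd Taylor terms integrate to zero. The derivative is therefore
$\lesssim D_0\int\E a(x)^4d\bar\nu\lesssim L\cP$ in modulus. Together with
\eqref{eq:st2} and Step~3, this proves Proposition~\ref{prop:comp}.\qed

\section{Random frames on several scales}\label{app:B}

Here and in Appendix~\ref{app:C} we assume $L\le1$. We reduce
Proposition~\ref{prop:high} to an estimate for theta series, along the general
route of \cite{BG,GZ,NSSU}. To keep the full dependence on the spectrum, we
sample each frame vector on its own scale. The reduction uses domination of
L\'evy measures and leaves no exceptional event.

Let $k$ be the number of indices $a\le5$ with $\Lambda_a\ge C_0$, where
$C_0\ge1$ is a large absolute constant. Then $\pi_k^{-1/2}\asymp\cP(\Sigma)$.
Proposition~\ref{prop:high} is trivial for $k=0$, so let $k\ge1$.

For a finite symmetric measure $\mu$, put
$\psi_\mu(z)=\int(1-\cos\ip zx)\,d\mu(x)$. Let $Y_\mu$ have characteristic
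function $e^{-\psi_\mu}$. For independent $Y_\mu$ and $Y_{\mu'}$, define
\[
 \theta_t(\mu,\mu')=\E e^{\ii t\ip{Y_\mu}{Y_{\mu'}}}
 =\E e^{-\psi_\mu(tY_{\mu'})}=\E e^{-\psi_{\mu'}(tY_\mu)} .
\]
For a random measure $\mu_\omega$, Jensen's and Minkowski's inequalities give
\begin{equation}\label{eq:dom}
 \psi_\mu\ge\E_\omega\psi_{\mu_\omega}\quad\Longrightarrow\quad
 \theta_t(\mu,\mu')^{1/2}\le\E_\omega\,\theta_t(\mu_\omega,\mu')^{1/2}.
\end{equation}

Split $S_n=Y+Z$ by Lemma~\ref{lem:el}(c) with $m=2$. Let $\mu$ and $\mu'$ be the
sums of the laws of $X_i-X_i'$ over the two classes. Their second moment
matrices $\Gamma$ and $\Gamma'$ lie within Hilbert--Schmidt distance $2$ of
$\Sigma$. The integral of $\|x\|^4$ against each of them is at most $16$. The
characteristic functions of $Y$ and $Z$ satisfy $|\varphi_Y|^2\le e^{-\psi_\mu}$
and $|\varphi_Z|^2\le e^{-\psi_{\mu'}}$.

We symmetrize as in G\"otze~\cite{Go}. With an independent copy $Z'$ of $Z$, the
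Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:sym}
 \bigl|\E e^{\ii t\|S_n+z\|^2/2}\bigr|^2\le\E|\varphi_Y(t(Z-Z'))|
 \le\E|\varphi_Z(tY_{\mu/2})|^2\le\theta_t(\mu/2,\mu').
\end{equation}

For $a\le k$, take independent vectors $\zeta_a$ and $\zeta_a'$ distributed as
$\Lambda_aY_{\mu/\Lambda_a^2}$ and $\Lambda_aY_{\mu'/\Lambda_a^2}$. Their
covariances are $\Gamma$ and $\Gamma'$. Since $x\ge1-e^{-x}$,
\begin{equation}\label{eq:psi}
 \psi_\mu(z)\ge\Lambda_a^2\,\E\bigl\{1-\cos(\ip z{\zeta_a}/\Lambda_a)\bigr\},
\end{equation}
and likewise for $\mu'$. Put
$\mathsf A=(\ip{\zeta_a}{\zeta_b'})_{a,b\le k}$.

\begin{lemma}\label{lem:frame}
With probability at least an absolute $2c_1>0$, we have
$\mathsf A=\mathsf{LDU}$, where $\mathsf L$ and $\mathsf U^\top$ are unit lower
triangular with entries $O(1)$, and $\mathsf D$ is diagonal with
$|\mathsf D_{aa}|\asymp\Lambda_a$.
\end{lemma}

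\begin{proof}
\textit{Second moments.}
Fix $a\le k$, and let $\mathsf P$ be the orthogonal projection onto the
antisymmetric $a$-tensors. For independent vectors $x_1,\dots,x_a$ and
$y_1,\dots,y_a$ with second moment matrices $A_i$ and $B_j$,
\[
 \E\det(\ip{x_i}{y_j})^2=(a!)^2\bigl\langle
 \mathsf P(A_1\otimes\dots\otimes A_a)\mathsf P,\
 \mathsf P(B_1\otimes\dots\otimes B_a)\mathsf P\bigr\rangle_\HS .
\]
Suppose that $a-m$ of the $A_i$ equal $\Sigma$, and that the others are
arbitrary matrices of Hilbert--Schmidt norm $O(1)$. Antisymmetrizing first over
those $a-m$ factors and using Lemma~\ref{lem:el}(b), we get
$\|\mathsf P(\bigotimes_iA_i)\mathsf P\|_\HS\lesssim\pi_{a-m}$.

Now expand $\Gamma=\Sigma+(\Gamma-\Sigma)$, and similarly $\Gamma'$. There are
two consequences. First,
$\|\wedge^a\Gamma-\wedge^a\Sigma\|_\HS\lesssim\pi_{a-1}\le\pi_a/C_0$. So if
$C_0$ is large, every $a\times a$ determinant formed from vectors with
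covariances $\Gamma$ and $\Gamma'$ has
\begin{equation}\label{eq:det2}
 \E{\det}^2\asymp\pi_a^2 .
\end{equation}
Second, if $m$ of the $x_i$ and $m'$ of the $y_j$ are replaced by fixed unit
vectors, then $\E\det^2\lesssim\pi_{a-m}\pi_{a-m'}$.

\textit{Fourth moments on one scale.}
Let $\mathsf A^{(a)}$ be the $a\times a$ matrix of scalar products between $a$
independent copies of $\zeta_a$ and $a$ independent copies of $\zeta_a'$. For
$\gamma\sim N(0,\Gamma)$,
\[
 \E\ip z{\zeta_a}^4=\E\ip z\gamma^4+\Lambda_a^2\int\ip zx^4d\mu(x).
\]
Apply this identity in each of the $2a$ arguments of the determinant. Each
argument becomes either a Gaussian vector, or a unit vector integrated against a
measure of mass at most $16\Lambda_a^2$. Gaussian hypercontractivity then gives
\[
 \E(\det\mathsf A^{(a)})^4\lesssim\sum_{m,m'=0}^a
 \bigl(\Lambda_a^{m+m'}\pi_{a-m}\pi_{a-m'}\bigr)^2\lesssim\pi_a^4 .
\]
By \eqref{eq:det2} and the Paley--Zygmund and Markov inequalities, the following
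holds with probability $\gtrsim1$: $|\det\mathsf A^{(a)}|\gtrsim\pi_a$, and all
minors of order $a-1$ are $O(\pi_{a-1})$. On this event, the least singular
value of $\mathsf A^{(a)}$ is $\gtrsim\Lambda_a$.

Let $\mathfrak b$ be any bilinear form of rank less than $a$. Its matrix on the
same copies is singular. On the above event, some entry of that matrix must
therefore differ from the corresponding entry of $\mathsf A^{(a)}$ by at least
$c\Lambda_a$. A union bound over the $a^2$ entries yields, uniformly in
$\mathfrak b$,
\begin{equation}\label{eq:piv}
 \Prob\bigl(|\ip{\zeta_a}{\zeta_a'}-\mathfrak b(\zeta_a,\zeta_a')|
 \ge c\Lambda_a\bigr)\ge c .
\end{equation}

\textit{Elimination.}
Condition on $\zeta_b,\zeta_b'$ for $b<a$, and suppose that the first $a-1$
pivots of $\mathsf A$ are nonzero. By the Schur complement formula, the $a$th
pivot has the form appearing in \eqref{eq:piv}. So with probability $\gtrsim1$,
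the leading minor of order $a$ has modulus $\gtrsim\pi_a$ for every $a\le k$. By
\eqref{eq:det2} and Markov's inequality, we may also require that all minors of
order $a$ are $O(\pi_a)$. The entries of $\mathsf L$ and $\mathsf U$ are ratios
of a minor to the leading minor of the same order. Those of $\mathsf D$ are
ratios of consecutive leading minors.
\end{proof}

\begin{lemma}\label{lem:theta}
There is a random pair $(\mathsf B_-,\mathsf B_+)$ of $k\times k$ matrices, not
depending on $t$, with the following properties. The matrix $\mathsf B_-$ is
lower triangular with diagonal entries $\Lambda_a^{1/2}$. The matrix
$\mathsf B_+$ is upper triangular, with diagonal entries of modulus
$\asymp\Lambda_a^{-1/2}$. For all $t>0$ and all $z$,
\[
 \bigl|\E e^{\ii t\|S_n+z\|^2/2}\bigr|\lesssim\cP(\Sigma)\,\E\Bigl[
 \sum_{x\in\mathsf B_-\Z^k}\sum_{y\in\mathsf B_+\Z^k}
 e^{-c\sum_a\{\Lambda_a(x_a-ty_a)^2+y_a^2/\Lambda_a\}}\Bigr]^{1/2}.
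\]
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the event in Lemma~\ref{lem:frame}. The event
$\mathcal G_1=\{\Prob(\mathcal G\mid\zeta)\ge c_1\}$ has probability at least
$c_1$. Sample $\zeta$ conditionally on $\mathcal G_1$, and then $\zeta'$
conditionally on $\zeta$ and $\mathcal G$. Each conditioning multiplies the
expectation of a nonnegative variable by at most $1/c_1$.

Average \eqref{eq:psi} over $a$, and apply \eqref{eq:dom} first to $\mu/2$ and
then to $\mu'$. With $\Lambda=\diag(\Lambda_1,\dots,\Lambda_k)$ and
$A=\Lambda^{-1}\mathsf A\Lambda^{-1}$, this gives
\[
 \theta_t(\mu/2,\mu')^{1/2}\le\E_{\zeta,\zeta'}
 \bigl(\E_{N,N'}\,e^{\ii tN^\top AN'}\bigr)^{1/2}.
\]
Here $N$ and $N'$ are independent vectors in $\Z^k$, with characteristic
function $\varphi(u)=\exp\{-c\sum_a\Lambda_a^2(1-\cos u_a)\}$.

By Poisson summation,
\[
 \varphi(u)\le\sum_{m\in\Z^k}e^{-c'\|\Lambda(m-u/(2\pi))\|^2}
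 =\sum_{l\in\Z^k}\omega(l)e^{\ii\ip lu},\qquad
 \omega(l)=C\pi_k^{-1}e^{-c''\|\Lambda^{-1}l\|^2}.
\]
Condition on $N'$ and use this inequality to replace the law of $N$ by the
positive weight $\omega$. Then do the same for $N'$. We obtain
\[
 \E\,e^{\ii tN^\top AN'}\le\sum_{l,l'}\omega(l)\omega(l')e^{\ii t\ip{l'}{Al}}
 \lesssim\pi_k^{-1}\sum_{m,l}
 e^{-c\|\Lambda(m-tAl/(2\pi))\|^2-c\|\Lambda^{-1}l\|^2}.
\]

Put $\mathsf B_-=\Lambda^{-1/2}\mathsf L^{-1}\Lambda$ and
$\mathsf B_+=(2\pi)^{-1}\Lambda^{-1/2}\mathsf{DU}\Lambda^{-1}$. For
$x=\mathsf B_-m$ and $y=\mathsf B_+l$,
\[
 \Lambda\bigl(m-tAl/(2\pi)\bigr)=\mathsf L\Lambda^{1/2}(x-ty),\qquad
 \Lambda^{-1}l=2\pi\,\mathsf U^{-1}\mathsf D^{-1}\Lambda^{1/2}y .
\]
The matrices $\mathsf L$, $\mathsf U$, $\mathsf D^{-1}\Lambda$ and their
inverses are bounded. So \eqref{eq:sym} completes the proof.
\end{proof}

\section{The arithmetic integral}\label{app:C}

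For a lattice $\cL$ of rank at most ten, put
$\alpha(\cL)=\max_\Gamma1/\covol(\Gamma)$. The maximum is over sublattices of
all ranks, and $\covol(\{0\})=1$. A bounded distortion of the norm changes
$\alpha$ by a bounded factor. We use three standard facts:
\begin{gather}
 \sum_{x\in\cL}e^{-c\|x\|^2}\lesssim\alpha(\cL),\label{eq:gs}\\
 \covol(\Gamma\cap\Gamma')\covol(\Gamma+\Gamma')
 \le\covol(\Gamma)\covol(\Gamma'),\label{eq:sub}\\
 \alpha(\cL)\le\alpha(\cL')\,\alpha(\cL/\cL').\label{eq:quo}
\end{gather}
Here $\Gamma,\Gamma',\cL'$ are primitive sublattices, and $\cL/\cL'$ carries the
quotient norm. For \eqref{eq:gs}, see \cite[Lemmas~7.3 and~7.4]{GZ} and
\cite[Appendix~C]{NSSU}. For \eqref{eq:sub}, see \cite[Lemma~5.6]{EMM}.
Inequality \eqref{eq:quo} holds because the covolume of a sublattice is at least
the product of the covolumes of its intersection with $\cL'$ and of its image in
$\cL/\cL'$.

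\subsection{Averages with some coordinates fixed}

Let $\R^d=(\R^2)^j\oplus\R^{d-2j}$, where $d\le10$. For $\rho\ge1$, let
$g_{\rho,w}$ act by $(x,y)\mapsto(\rho(x-wy),y/\rho)$ on each of the $j$ planes,
and trivially on the last summand.

\begin{lemma}\label{lem:avg}
For every lattice $\cL$ of full rank in $\R^d$,
\[
 \int_0^1\alpha(g_{\rho,w}\cL)^{1/2}dw\lesssim\alpha(\cL)^{1/2}\times
 \begin{cases}\log^{25}(e\rho),&j\le4,\\ \rho^{1/2},&j=5.\end{cases}
\]
\end{lemma}

The case $j=5$ is a form of the rotation estimate of Buterus et
al.~\cite[Theorem~5.12]{BGHM}. We prove all cases together, using a system of
inequalities of the type introduced in \cite{EMM} and developed in \cite{BGHM}.

\begin{proof}
\textit{A single vector.}
Put $\gamma_i=1/4$ if $i=j=5$, and $\gamma_i=0$ otherwise. We first show that,
for $0\ne z\in\wedge^i\R^d$,
\begin{equation}\label{eq:vec}
 \int_0^1\|g_{\rho,w}z\|^{-1/2}dw\lesssim\rho^{2\gamma_i}\|z\|^{-1/2}.
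\end{equation}
Split $\wedge^i\R^d$ into irreducible representations of $\mathrm{SL}_2(\R)$,
and keep the largest component of $z$. It lies in some $\mathrm{Sym}^h\R^2$ with
$h\le\min(j,i,d-i)$. Over $\mathbb C$, it is a scalar multiple of a product of
$h$ unit vectors $z_b\in\mathbb C^2$. The norm of such a product is comparable
to the product of the norms.

For $z_b=(x,y)$, we have $\|g_{\rho,w}z_b\|\gtrsim\rho|w-w_b|+1/\rho$ on
$[0,1]$. Here $w_b=0$ if $|y|\le|x|/2$, and $w_b=\operatorname{Re}(x/y)$
otherwise. Now \eqref{eq:vec} follows from H\"older's inequality and
\[
 \int_\R(\rho|w|+1/\rho)^{-2}dw=2,\qquad
 \int_\R(\rho|w|+1/\rho)^{-5/2}dw=\tfrac43\rho^{1/2}.
\]

\textit{Changes of the maximizer.}
We may take $\rho=2^{N/2}$ with an integer $N$. For a dyadic interval
$J=[w,w+2^{-\ell})\subset[0,1)$, put $g_J=g_{2^{\ell/2},w}$ and
$\phi_\Gamma(J)=\covol(g_J\Gamma)^{-1/2}$. Note that
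$g_{\sigma,u}\,g_{\rho,w}=g_{\sigma\rho,\,w+u/\rho^2}$. Hence $\phi_\Gamma$
changes by a bounded factor between an interval and its parent. If $\Gamma$ has
rank $i$, then \eqref{eq:vec} shows that the average of $\phi_\Gamma$ over the
descendants of $J$ lying $m$ levels below it is
$\lesssim2^{\gamma_im}\phi_\Gamma(J)$.

Let $a_i(J)$ be the maximum of $\phi_\Gamma(J)$ over sublattices of rank $i$,
and fix a maximizer $\Gamma_i(J)$. It is primitive. Let $A_i(\ell)$ be the
average of $a_i(J)$ over the intervals of level $\ell$. Call $J$ a
\emph{switch} if $\Gamma_i(J)$ differs from the maximizer $\Gamma'$ of its
parent. At a switch, $\phi_{\Gamma'}(J)\asymp a_i(J)$. So \eqref{eq:sub} gives
\[
 a_i(J)\lesssim\max_m\{a_{i-m}(J)\,a_{i+m}(J)\}^{1/2},
\]
where here and below $1\le m\le\min(i,d-i)$.

Every interval has the same maximizer as its smallest ancestor, possibly itself,
that is a switch or equals $[0,1)$. Sum over all possible such ancestors,
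average over their descendants, and apply the Cauchy--Schwarz inequality. For
$0<i<d$, this gives
\begin{equation}\label{eq:ren}
 A_i(\ell)\lesssim2^{\gamma_i\ell}\alpha(\cL)^{1/2}
 +\sum_{\ell'=1}^\ell2^{\gamma_i(\ell-\ell')}
 \max_m\{A_{i-m}(\ell')A_{i+m}(\ell')\}^{1/2}.
\end{equation}

\textit{Solving the system.}
Put $\sigma_i=i(d-i)\le25$, so that
$\sigma_{i-m}+\sigma_{i+m}=2\sigma_i-2m^2$. Let $\lambda\in(0,1]$ satisfy
$\lambda\sigma_i\ge\gamma_i$ for all $i$, and put
$B_i=\max_{\ell\le N}2^{-\lambda\sigma_i\ell}A_i(\ell)$. Then
$B_0,B_d\le\alpha(\cL)^{1/2}$. For $0<i<d$, inequality \eqref{eq:ren} gives
\[
 B_i\le C\alpha(\cL)^{1/2}+\frac C\lambda\max_m(B_{i-m}B_{i+m})^{1/2}.
\]
So $b=\max_i(\lambda/(2C))^{\sigma_i}B_i$ satisfies
$b\le C\alpha(\cL)^{1/2}+b/2$. The integral in the lemma is therefore
\[
 \lesssim\sum_iA_i(N)\lesssim\lambda^{-25}\,2^{25\lambda N}\alpha(\cL)^{1/2}.
\]
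Take $\lambda=1/(N+1)$ if $j\le4$, and $\lambda=1/100$ if $j=5$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:high}}

Fix $T\ge1$ and a pair $(\mathsf B_-,\mathsf B_+)$ from Lemma~\ref{lem:theta}.
For an interval of indices $I\subset\{1,\dots,k\}$, let $\mathsf B_\pm^I$ be the
principal submatrices. Let $\alpha_I(t,\eta)$ be the value of $\alpha$ on the
lattice $\mathsf B_-^I\Z^I\times\mathsf B_+^I\Z^I$ with squared norm
\[
 \sum_{a\in I}\Bigl\{\frac{(x_a-ty_a)^2}{\eta_a}+\eta_ay_a^2\Bigr\},
 \qquad\eta_a=\max(\eta,1/\Lambda_a).
\]
Set $\alpha_\varnothing=1$. By Lemma~\ref{lem:theta} and \eqref{eq:gs}, it
suffices to estimate $\alpha_{\{1,\dots,k\}}(t,1/\Lambda_1)^{1/2}$ uniformly in
the pair. We let $\eta$ decrease to $1/\Lambda_1$, and add each index at the
moment when it costs only a bounded factor.

\medskip\noindent\textit{Step 1. Adding an index.}
Let $t\in[T,2T]$. We claim that
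\begin{equation}\label{eq:add}
 \alpha_I(t,\eta)\lesssim\alpha_{I\setminus\{a\}}(t,\eta)
\end{equation}
in each of the following cases:
\begin{enumerate}
\item[(i)] $a=\min I$ and $\eta_a=T^2/\Lambda_a\le T$;
\item[(ii)] $a=\max I$ and $\eta_a=\Lambda_a$.
\end{enumerate}

In case (i), the first column of $\mathsf B_+^I$ is a primitive lattice vector
on the $y_a$-axis. Its squared length is $\gtrsim t^2/(\eta_a\Lambda_a)\ge1$. In
the quotient by this vector, the $a$th term of the norm becomes
$\eta_ax_a^2/(t^2+\eta_a^2)$. The sublattice $\{x_a=0\}$ of that quotient is the
lattice for $I\setminus\{a\}$. The quotient by this sublattice has rank one, and
its generator has squared length $\eta_a\Lambda_a/(t^2+\eta_a^2)\ge1/5$. Two
applications of \eqref{eq:quo} give \eqref{eq:add}.

In case (ii), the last column of $\mathsf B_-^I$ lies on the $x_a$-axis and has
length one. In the quotient, the $a$th term becomes $\eta_ay_a^2$, and the
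sublattice $\{y_a=0\}$ is the lattice for $I\setminus\{a\}$. The remaining
generator has squared length $\eta_a(\mathsf B_+)_{aa}^2\asymp1$. Again
\eqref{eq:quo} applies.

For $t=T=1$ and $\eta=1/\Lambda_1$, case (i) removes all the indices in turn.
Thus $\alpha_{\{1,\dots,k\}}(1,1/\Lambda_1)\lesssim1$, which proves
\eqref{eq:weyl}.

\medskip\noindent\textit{Step 2. Decreasing $\eta$.}
Put $\eta_a^*=\min(T^2/\Lambda_a,\Lambda_a)$, so that
$1/\Lambda_a\le\eta_a^*\le T$. Define
\[
 I(\eta)=\{a:\eta\le\eta_a^*\}=\{a:\eta\le\Lambda_a\le T^2/\eta\},\qquad
 \mathcal M(I,\eta)=\frac1T\int_T^{2T}\alpha_I(t,\eta)^{1/2}dt .
\]
The set $I(\eta)$ is an interval. Its indices with $\eta_a^*=\eta$ lie at its
ends, so \eqref{eq:add} removes them one after another.

Arrange the distinct numbers among the $\eta_a^*$ and $1/\Lambda_a$ in
decreasing order. There are at most ten, and the last is $1/\Lambda_1$, where
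$I(\eta)=\{1,\dots,k\}$. By \eqref{eq:add}, $\mathcal M(I(\eta),\eta)\lesssim1$
at the first of them. For consecutive values $\eta>\eta'$, it also gives
\[
 \mathcal M(I(\eta'),\eta')\lesssim\mathcal M(I(\eta),\eta').
\]

Write $I=I(\eta)$ and $\rho=(\eta/\eta')^{1/2}$. Call $a$ \emph{active} in this
step if $[\eta',\eta]\subset[1/\Lambda_a,\eta_a^*]$. Every other index in $I$
has $1/\Lambda_a\ge\eta$. Cover $[T,2T]$ by subintervals $[t_0,t_0+\eta]$ with
multiplicity at most two, and write $t=t_0+\eta w$.

For an active index, use the coordinates $x'=(x_a-t_0y_a)/\sqrt\eta$ and
$y'=\sqrt\eta\,y_a$. Its term in the norm at $(t,\eta')$ is then
$\rho^2(x'-wy')^2+y'^2/\rho^2$. For any other index in $I$, the terms at
$(t,\eta')$ and $(t_0,\eta)$ are comparable. Moreover,
$\alpha_I(t,\eta)\asymp\alpha_I(t_0,\eta)$ on the subinterval.
Lemma~\ref{lem:avg} therefore gives
\[
 \frac{\mathcal M(I,\eta')}{\mathcal M(I,\eta)}\lesssim
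 \begin{cases}
 1&\text{if no index is active},\\
 \log^{25}(e\eta/\eta')&\text{if one to four indices are active},\\
 (\eta/\eta')^{1/4}&\text{if five indices are active}.
 \end{cases}
\]

\medskip\noindent\textit{Step 3. Multiplying the factors.}
At most one step has five active indices. Let $B$ be its ratio $\eta/\eta'$, and
put $B=1$ if there is no such step. The endpoints of $[1/\Lambda_a,\eta_a^*]$
have ratio $\min(T,\Lambda_a)^2$. Hence $B\le\overline B:=\min(T,M_5)^2$, and
every other step with an active index has ratio at most $T^2/B$. There are at
most nine steps, so
\[
 \mathcal M(\{1,\dots,k\},1/\Lambda_1)\lesssim B^{1/4}\log^{225}(eT^2/B)
 \lesssim\overline B^{\,1/4}\log^{225}(eT^2/\overline B).
\]
Averaging over $(\mathsf B_-,\mathsf B_+)$ proves \eqref{eq:block}.\qed

\end{document}
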